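\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\DS}{\mathsf{DS}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gb}{\mathsf b}
\newcommand{\gc}{\mathsf c}
\newcommand{\Z}{\mathbb Z}

\title{Undoing Nilpotent Higgsing in Class-S}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that isomorphisms of chiral algebras can be lifted from the infrared to
the ultraviolet end of an $SU(2)$ nilpotent Higgsing. This gives two criteria for
a chiral algebra to have a hidden automorphism exchanging two $SU(2)$ flavour
factors. Both can be checked from a few orders of the Schur index. Using the
standard dictionary between class-S theories and vertex algebras, we deduce that
all fourteen pairs of $E_7$ fixtures which Distler and Elliot conjectured to be
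isomorphic, on the basis of equal conventional invariants, have isomorphic chiral
algebras. Their Schur indices therefore agree to all orders. The argument does not
use 6d $(1,0)$ theories. It covers their four sporadic pairs, and it produces a
further isomorphism in the $D_{10}$ theory.
\end{abstract}

\section{Introduction}

A single operator can show that two SCFTs are different. Showing that they are the
same is harder, since one has to match infinitely many operators and their OPEs.
In class-S the question comes up often, because different sets of punctures can
give theories with the same central charges, flavour symmetry and Coulomb branch
spectrum \cite{DES}.

Distler and Elliot \cite{DE} manufactured such pairs by starting from a parent
fixture with two $SU(2)$ flavour factors of equal level, and Higgsing one or the
other. They studied three families in the $E_7$ theory. Some of the pairs turned
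out to be distinct even though their flavour groups have the same global form. For
fourteen others they conjectured an isomorphism, on the evidence of Schur indices
computed to at most $O(\tau^{12})$.

Distler, Elliot, Kang and Lawrie \cite{DEKL} then traced isomorphisms of this kind
to a $\Z_2$ symmetry of the parent which exchanges the two $SU(2)$s. They found
that symmetry on the tensor branch of a 6d $(1,0)$ SCFT, whose torus
compactification is dual to a gauging of the fixture. The argument applies when the
third puncture descends from a collision of simple punctures, and it accounts for
the first two families of \cite{DE}. The same paper lists apparent isomorphisms
with no such origin, supported by finite-order index comparisons. The recent census
of Duan and Zhong \cite{DZ} adds thousands of candidates with evidence of the same
kind.

Here we take from \cite{DEKL} the idea of looking for a $\Z_2$ in the parent, and
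we construct it directly in the chiral algebra \cite{BLLPRvR}. After Higgsing, the
flavour symmetry is enhanced, and the $\Z_2$ is an ordinary flavour rotation. What
has to be shown is that this infrared rotation comes from a symmetry of the
ultraviolet theory. In \S\ref{sec:lift} we prove that this depends only on how it
acts on one Virasoro vector for each Higgsed $SU(2)$. In \S\ref{sec:exchange} we
compute that action from a null-vector equation. The outcome is two general
criteria under which a finite amount of information forces an exact isomorphism.

In \S\ref{sec:fixtures} we apply them, and our results are tabulated in
\S\ref{sec:results}. For the first two families of \cite{DE} we obtain a proof for
the chiral algebras that is independent of the 6d classification and of the duality
with torus compactifications. For the third, ``sporadic'' family, and for a pair
of $D_{10}$ fixtures, we know of no earlier derivation.

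The theorems of \S\S\ref{sec:lift}--\ref{sec:exchange} are statements about vertex
algebras. Their application uses three standard properties of class-S, listed in
\S\ref{sec:input}. Our conclusions concern the Schur sector only. We do not claim
to match the unprotected spectra.

\section{Nilpotent Higgsings and Their Inverse}\label{sec:lift}

\subsection{Conventions}

Call a vertex algebra $V$ \emph{good} if it is bosonic and graded by a weight
$\Delta\in\frac12\Z_{\ge0}$, with finite-dimensional weight spaces and
$V_0=\mathbb C$. An $SU(2)_k$ flavour symmetry gives currents $e,x,f$, with
$[x,e]=e$, at affine level $\ell=-k/2$. We always take $k>4$, and set
\[
\kappa=\ell+2<0,\qquad t=1/\kappa,\qquad h_j=t\,j(j+1)-j .
\]
The weights we need most are $h:=h_{1/2}=\frac{3t}4-\frac12$ and $h_1=2t-1$.

Higgsing the $SU(2)$ replaces $V$ by its Drinfeld--Sokolov reduction $\DS(V)$,
the cohomology of $V\otimes\gb\gc$ with respect to $\oint\gc\,(e-1)$. We write
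$[a]$ for the class of $a$. We use the following facts \cite{Ar05,Ar15}, which hold
for modules with finite-dimensional weight spaces and weights bounded below.
\begin{itemize}
\item The cohomology is concentrated in ghost number zero, so $\DS$ is exact.
\item The reduction of the affine algebra itself is the Virasoro algebra with
$c=13-6\kappa-6t$. We call its generator $T$, with modes $L_n$. Note that $T$ is
only one summand of the stress tensor of $\DS(V)$.
\item The Weyl module generated by a primary of spin $j$ and weight $\Delta$
reduces to a highest-weight Virasoro module. The highest-weight vector has
$L_0=h_j$ and total weight $\Delta-j$. For $j=\frac12$ it is annihilated by
$L_{-1}^2-tL_{-2}$.
\end{itemize}
The centre $z=(-1)^{2j}$ of $SU(2)$ also acts on $\DS(V)$. When we reduce several
commuting $SU(2)$s, we get one pair $(T_i,z_i)$ for each.

\subsection{Lifting isomorphisms}

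The pairs $(T_i,z_i)$ are all that is needed to undo the Higgsing.

\begin{theorem}\label{thm:lift}
Let $V$ and $\tilde V$ be good vertex algebras, each containing commuting current
algebras $SU(2)_{k_1}\times\dots\times SU(2)_{k_r}$. Let
$\phi:\DS(V)\to\DS(\tilde V)$ be a graded isomorphism with $\phi(T_i)=\tilde T_i$
and $\phi z_i=\tilde z_i\phi$. Then there is a graded isomorphism
$\hat\phi:V\to\tilde V$ which matches the currents. If $a$ commutes with the
currents, $\hat\phi(a)$ is the unique such element with $[\hat\phi(a)]=\phi[a]$.

When $k_i$ is even, the condition on $z_i$ follows from the condition on $T_i$.
\end{theorem}

The embedding in the proof is inverse Hamiltonian reduction. It is due to
Semikhatov and Adamovi\'c for the affine algebra \cite{Sem,Ad}, and it underlies
the free-field realizations of \cite{BMR,BMPR}. See \cite{FFR} for the
corresponding functors on modules. We need it for an arbitrary $V$, together with
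a characterization of its image, so we derive it. We start with a lemma.

\begin{lemma}\label{lem:inj}
The mode $e_{-1}$ is injective on every quotient of $V$ by an affine submodule.
\end{lemma}

\begin{proof}
The vectors killed by some power of $e_{-1}$ form a submodule, because
$\operatorname{ad}e_{-1}$ is locally nilpotent. The modes $e_0,f_0,f_1$ act locally
nilpotently on $V$, so this submodule is integrable. If it were nonzero it would
contain a highest-weight vector, whose Dynkin labels $2j$ and $\ell-2j$ would both
be non-negative. But $\ell<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
We write the proof for $r=1$. For general $r$, perform each step for all factors
at once, and replace $e_{-1}$ by $\prod_ie^i_{-1}$.

Take a $\beta\gamma$ system, with $\gamma,\gb$ of weight 1 and $\beta,\gc$ of
weight 0. Let $\Pi$ be the algebra obtained by inverting $\gamma$. It is bosonized
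\cite{FMS} by two null bosons with $\xi(y)\eta(0)\sim y^{-2}$ and the exponentials
$\gamma^n$, $n\in\Z$, of momentum $n\xi$. Allowing $n\in\frac12\Z$ gives
$\Pi^{1/2}$. Consider the complexes
\[
C_0=V\otimes\gb\gc\otimes\beta\gamma\ \subset\ C_1=V\otimes\gb\gc\otimes\Pi,
\qquad Q=\oint\gc\,(e-\gamma).
\]

\emph{The cohomology of $C_0$.} The derivation $\oint\beta e$ preserves the weight
and raises the $x_0$-charge, so it is locally nilpotent. With a suitable sign, its
exponential $\Theta$ fixes $e$ and sends $\gamma$ to $\gamma-e$. Thus $Q$ is
conjugate to $-\oint\gc\gamma$, a Koszul differential on
$\gb\gc\otimes\beta\gamma$ with cohomology $\mathbb C$. Hence
$a\mapsto[\Theta a]$ identifies $V$ with $H(C_0)$. Since $Q\gb=e-\gamma$, it
identifies $e$ with the class of $\gamma$.

\emph{The cohomology of $C_1$.} Add the ghost current to $x$, to get a boson
$\hat x$ under which $e$ and $\gb$ have charge 1. Its level is $\kappa/2\ne0$. So
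$V\otimes\gb\gc$ is a sum over charges $m\in\frac12\Z$ of a Fock module tensored
with a multiplicity space $\Omega_m$. Likewise $V\otimes\gb\gc\otimes\Pi^{1/2}$ is
a sum over $(m,n)$ of $\Omega_m$ tensored with the Fock module of momentum
$(2m/\kappa)\hat x+n\xi$. The map
\[
\xi\mapsto\xi,\qquad \hat x\mapsto\hat x+\tfrac\kappa2\,\xi,\qquad
\eta\mapsto\eta-\hat x-\tfrac\kappa4\,\xi
\]
preserves the OPEs of the three bosons and takes $(m,n)$ to $(m,n+m)$. Each vertex
operator is a free-boson vertex operator times an operator on
$\bigoplus_m\Omega_m$ \cite{DL}. The second factor is independent of $n$, and the
null direction $\xi$ needs no cocycle. So this map, extended by the identity on
each $\Omega_m$, is an automorphism $\Psi$.

Now $\gc e\in\Omega_0$ is fixed by $\Psi$, while $\gc\gamma$ has $(m,n)=(-1,1)$
and is sent to $\gc$. Therefore $\Psi Q\Psi^{-1}=\oint\gc\,(e-1)$. The image of
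$C_1$ is the subspace with $n-m\in\Z$, and so
\[
H(C_1)\cong V_{\rm loc}:=\bigl(\DS(V)\otimes\Pi^{1/2}\bigr)^{\Z_2},
\]
where $\Z_2$ acts by $z\otimes(-1)^{2n}$.

\emph{The embedding.} The inclusion $C_0\subset C_1$ induces a graded homomorphism
$\iota:V\to V_{\rm loc}$. Every element of $C_1/C_0$ is killed by a power of
$\gamma_{(-1)}$, which commutes with $Q$ and acts on cohomology as $e_{-1}$. By
the long exact sequence, every element of $\ker\iota$ and of
$\operatorname{coker}\iota$ is killed by a power of $e_{-1}$. Lemma~\ref{lem:inj}
then shows that $\iota$ is injective. If $a$ is the top component of a spin-$j$
primary, $\Theta$ fixes it, and
\begin{equation}\label{eq:top}
\iota(a)=[a]\otimes\gamma^{\,j}.
\end{equation}
In particular $[a]\neq0$ if $a\ne0$.

The construction is natural in $V$. Applying it to the map from the universal
affine algebra to $V$, we see that $\iota(e),\iota(x),\iota(f)$ are expressions in
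$T$ and the fields of $\Pi$ which do not depend on $V$.

\emph{The lift.} It follows that $\phi\otimes1$ is an isomorphism
$V_{\rm loc}\to\tilde V_{\rm loc}$ which matches the currents. The image of $V$ in
$\tilde V_{\rm loc}/\tilde V$ is a quotient of $V$ on which $e_{-1}$ is locally
nilpotent, so it vanishes by Lemma~\ref{lem:inj}. Thus $\phi\otimes1$ maps $V$
into $\tilde V$, and its inverse maps $\tilde V$ into $V$. This defines
$\hat\phi$. The statement about $a$ is \eqref{eq:top} with $j=0$.

Finally, let $k$ be even, so that $\kappa\in\Z$. Filter $V$ by quotients of Weyl
modules. On the reduction of a spin-$j$ subquotient, $L_0$ has eigenvalues in
$h_j+\Z$. Since $4\kappa h_j=4j(j+1)-4\kappa j\equiv2j\pmod2$, the involution $z$
acts as $(-1)^{4\kappa\lambda}$ on the generalized eigenspace $L_0=\lambda$. So
$z$ is determined by $T$, like the involutions of Miyamoto \cite{Mi}.
\end{proof}

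The stress tensor of $V$, less the Sugawara terms, commutes with the currents. So
$\hat\phi$ preserves the stress tensor whenever $\phi$ does. This is the case when
$\phi$ is a flavour rotation, as it will be below.

\section{Exchanging Two $SU(2)$s}\label{sec:exchange}

Throughout this section $F$ is a connected flavour group whose currents commute
with the $SU(2)$s under discussion, and $V^F$ is the space of $F$-singlets.

\subsection{A degenerate current}

A doublet of the right weight becomes a new flavour current after Higgsing. It
still satisfies the null-vector equation, and this controls how it rotates $T$.

\begin{lemma}\label{lem:ward}
In a good vertex algebra, let $T$ be a Virasoro vector of weight 2. Let $J$ be a
current with $J_1J=N$, which is $T$-primary with $L_0J=hJ$ and
$L_{-1}^2J=tL_{-2}J$. Put $P=J_{-1}J$ and $Y=J_0^2T$. Then
\begin{align}
Y&=(L_0-2h)P,\label{eq:w1}\\
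(L_0-2h)^2P&=tN\,T+(1-t)Y+th\,P.\label{eq:w2}
\end{align}
Given \eqref{eq:w1}, equation \eqref{eq:w2} is equivalent to
$L_0(L_0-h_1)P=tN\,T$.
\end{lemma}

\begin{proof}
Let $K=L_{-1}J$, a field of weight 2 with modes $K_n=K_{(n+1)}$. Then
\[
[L_m,J_n]=K_{m+n}+h(m+1)J_{m+n}.
\]
Skew-symmetry gives $J_0J=0$, $J_1T=hJ$ and $J_0T=-K+h\,\partial J$. Hence
$Y=-J_0K$. Applying $L_{-1}$ to $J_1J=N$ gives $K_0J=-J_1K$, while skew-symmetry
gives $K_0J=J_1K$. So both vanish, and skew-symmetry then gives $K_{-1}J=Y$.
Therefore $L_0P=K_{-1}J+2hP$, which is \eqref{eq:w1}.

Next, commuting modes gives
\[
J_1L_{-1}K=-K_0K,\qquad J_1L_{-2}J=NT-Y+hP,\qquad L_0Y=-K_0K+(2h+1)Y .
\]
By the null-vector equation, the first expression is $t$ times the second.
Substituting in the third gives \eqref{eq:w2}. The last statement follows from
$4h=3t-2$.
\end{proof}

\subsection{A bifundamental at weight 2}

Suppose that $V$ contains $SU(2)_k\times SU(2)_k$. Let $m(j_1,j_2;\Delta)$ be the
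multiplicity, as a composition factor of $V^F$, of the irreducible affine module
whose lowest states have spins $(j_1,j_2)$ and weight $\Delta$. These numbers are
determined, order by order, by the character of $V^F$.

\begin{theorem}\label{thm:two}
Let $k$ be even, and let $V$ and its reduction $W$ by both $SU(2)$s be good.
Suppose that
\begin{enumerate}
\item[(a)] $V^F$ contains an affine primary of weight 2 in the $(2,2)$, with
nonzero two-point function;
\item[(b)] $m(1,0;\Delta)=m(0,1;\Delta)=0$ for $\Delta\le3$, and
$m(1,1;\Delta)=0$ for $\Delta\le2$.
\end{enumerate}
Then $V$ has a graded automorphism which exchanges the two $SU(2)$s and fixes the
currents of $F$.
\end{theorem}

\begin{proof}
Let $G^{\pm\pm}$ be the primary. Then $J=[G^{++}]$ has weight 1 in $W$. It is
primary and satisfies the null-vector equation for both $T_1$ and $T_2$.

Let $S$ be the span of the products $G_{(n)}G$, over all components and all $n$.
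It is stable under the non-negative modes of the currents, and contains only spins
$j_i\in\{0,1\}$. Let $M\subset V^F$ be the affine submodule that it generates.
Filtering $S$ by weight gives a filtration of $M$ by quotients of Weyl modules, of
types $(j_1,j_2;\Delta)$ with $j_i\in\{0,1\}$ and $\Delta\in\Z$. A nonzero quotient
of a Weyl module has the corresponding irreducible module as a factor. So the types
listed in (b) do not occur.

\emph{The level of $J$.} Only the type $(0,0;\Delta)$ occurs for $\Delta\le2$.
Hence $G^{++}_{(1)}G^{++}=N\,e^1_{-1}e^2_{-1}|0\rangle$ for some $N$. Acting with
$f^1_1f^2_1$ gives
\[
\ell^2N\,|0\rangle=G^{--}_{(3)}G^{++}\neq0 .
\]
As $[e^i]=1$, we have $J_1J=N\ne0$. Also, $M$ contains the vacuum, so $\DS(M)$
contains $T_1$, $T_2$ and $P=J_{-1}J$.

\emph{The decomposition of $P$.} Put $\lambda=tN/(6-4t)$ and
$P'=P-\lambda(T_1+T_2)$. Lemma~\ref{lem:ward} says that $P'$ is annihilated by
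$L_0^{(i)}(L_0^{(i)}-h_1)$ for $i=1,2$. Since $h_1<0$, we may write
\[
P'=p_{00}+p_{10}+p_{01}+p_{11},
\]
where $p_{ab}\in\DS(M)$ has weight 2 and eigenvalues
$(L_0^{(1)},L_0^{(2)})=(ah_1,bh_1)$.

We claim that $p_{10}=0$. By exactness, the eigenvalues on the weight-2 part of
$\DS(M)$ are of the form
\[
(h_{j_1}+n_1,\;h_{j_2}+n_2),\qquad n_i\in\Z_{\ge0},\qquad
n_1+n_2=2-\Delta+j_1+j_2 ,
\]
where $(j_1,j_2;\Delta)$ occurs in the filtration. To get $(h_1,0)$ we need
$j_1=1$ and $n_1=0$. If $j_2=0$, then $n_2=0$ and $\Delta=3$. If $j_2=1$, then
$n_2=1-2t>1$ and $\Delta\le2$. Both are excluded by (b). In the same way,
$p_{01}=0$.

\emph{The rotation.} Let $D=T_1-T_2$. By \eqref{eq:w1},
\begin{equation}\label{eq:rot}
J_0^2D=\bigl(L_0^{(1)}-L_0^{(2)}\bigr)P=\mu^2D,\qquad
\mu^2=2\lambda=\frac N{3\kappa-2}\neq0 .
\end{equation}
So the automorphism $\phi=\exp(i\pi J_0/\mu)$ of $W$ sends $D$ to $-D$. It then
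fixes $D_{(1)}D=2(T_1+T_2)$. Hence $\phi$ exchanges $T_1$ and $T_2$.

If $a$ is a current of $F$, then $a_0J=0$ and $a_1J$ is a multiple of the vacuum.
By skew-symmetry $J_0a=0$, so $\phi$ fixes $a$. Now apply Theorem~\ref{thm:lift},
taking $\tilde V$ to be $V$ with its two $SU(2)$s listed in the opposite order.
\end{proof}

\subsection{A trifundamental at weight $3/2$}

In the second mechanism we Higgs a third $SU(2)$, and the first two combine into
$Spin(5)$. The Weyl group of $Spin(5)$ exchanges them in the infrared. Whether
the exchange lifts depends on the levels.

\begin{theorem}\label{thm:three}
Let $V$ be good and contain $SU(2)_k\times SU(2)_k\times SU(2)_{k'}$, with $k'$
even and
\begin{equation}\label{eq:levels}
k-4=4(k'-4).
\end{equation}
Let the reduction $W$ by the third $SU(2)$ be good, with a nondegenerate invariant
bilinear form. Suppose that
\begin{enumerate}
\item[(a)] $V^F$ contains an affine primary of weight $3/2$ in the $(2,2,2)$,
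whose reduction extends $SU(2)_k\times SU(2)_k$ to $Spin(5)_k$;
\item[(b)] the weight-2 part of $W^F$ contains the $5$ at most twice, and no
symmetric traceless tensor of rank $\ge3$.
\end{enumerate}
Then $V$ has a graded automorphism which exchanges the two $SU(2)_k$ and fixes the
currents of $SU(2)_{k'}\times F$.
\end{theorem}

\begin{proof}
Here $T$, $t$ and $h$ refer to $SU(2)_{k'}$, while $\ell=-k/2$. Then
\eqref{eq:levels} reads $t(\ell+2)=4$.

Let $R^{AB}$ be the $Spin(5)$ currents, normalized so that $R^{12}_0$ has
eigenvalues $0,\pm1$ on the $5$. The Casimir $C=\sum_{A<B}(R_0^{AB})^2$ takes the
values $0,4,10$ on the $1,5,14$. The vector $T$ commutes with the $Spin(4)$
currents, so its $Spin(5)$ components are symmetric traceless tensors. By (b),
\[
T=T_{\bf 1}+T_{\bf 5}+T_{\bf 14}.
\]
We will show that $T_{\bf 5}=0$.

Each of the four currents $J^a=R^{a5}$ satisfies Lemma~\ref{lem:ward} with
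$N=\ell$. Put $P=\sum_aJ^a_{-1}J^a$ and $Y=CT=\sum_a(J_0^a)^2T$. Summing over $a$,
we get \eqref{eq:w1} and \eqref{eq:w2} with $N$ replaced by $4\ell$.

For the invariant form, the adjoint of $J^a_n$ is $-J^a_{-n}$, that of $L_n$ is
$L_{-n}$, and $(J^a,J^b)=-\ell\,\delta^{ab}$. We need four inner products.
\begin{itemize}
\item From $J^a_1T=hJ^a$ we get $(P,T)=4h\ell$.
\item From $J^b_1P=(2\ell+3)J^b$ we get $(P,P)=4\ell(2\ell+3)$.
\item The vector $J_0^aT=-L_{-1}J^a+h\,\partial J^a$ has norm
$(2h-4h^2+2h^2)(J^a,J^a)$. Hence $(T,Y)=8h(1-h)\ell$.
\item The singlet $\Sigma=\sum_{A<B}R^{AB}_{-1}R^{AB}$ differs from $P$ by
bilinears in $Spin(4)$ currents, so $(\Sigma,T)=(P,T)$. The vector
$P-\frac25\Sigma$ lies in a $14$. Hence
$(P,Y)=(CP,T)=10\cdot\frac35(P,T)=24h\ell$.
\end{itemize}
By \eqref{eq:w1} and \eqref{eq:w2},
\[
(Y,Y)=4t\ell\,(P,T)+(1-t)(P,Y)+th\,(P,P)=4h\ell\,(6t\ell+6-3t).
\]
Therefore
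\begin{equation}\label{eq:norm}
-24\,(T_{\bf 5},T_{\bf 5})=(T,C(C-10)T)=(Y,Y)-10\,(T,Y)
=24h\ell\,\bigl(t(\ell+2)-4\bigr),
\end{equation}
and this vanishes by \eqref{eq:levels}.

The $Spin(4)$-invariant vectors in the weight-2, $F$-singlet copies of the $5$
span a nondegenerate space of dimension at most 2. One of them is the difference
$E\propto\epsilon_{abcd}R^{ab}_{-1}R^{cd}$ of the two $SU(2)_k$ Sugawara vectors.
It has norm $3\ell/(\ell+2)\ne0$, and $(T_{\bf 5},E)=(T,E)=0$. So $T_{\bf 5}$ is a
null vector in a nondegenerate space of dimension at most 1, and must vanish.

Let $\phi\in Spin(5)$ cover $\operatorname{diag}(-1,1,1,1,-1)$. It exchanges the
two $SU(2)_k$, and multiplies the $Spin(4)$-invariant tensor of rank $n$ by
$(-1)^n$. So $\phi(T)=T$, and Theorem~\ref{thm:lift} lifts $\phi$ to $V$. The
currents of $SU(2)_k\times SU(2)_k\times F$ commute with $SU(2)_{k'}$, so the lift
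acts on them as $\phi$ does.
\end{proof}

\section{Isomorphic Fixtures}\label{sec:fixtures}

\subsection{Input from four dimensions}\label{sec:input}

We write $(O_1,O_2,O_3)$ for a fixture, and also for its chiral algebra. We assume
the following.

\begin{enumerate}
\item[(I)] The chiral algebra of a good fixture is bosonic, and its character is
the Schur index \cite{GRRY,BPRvR,Ar18},
\begin{equation}\label{eq:index}
I=\frac{K_{O_1}K_{O_2}K_{O_3}}{K_{\rm reg}}\sum_\Lambda
\frac{\chi^{O_1}_\Lambda\chi^{O_2}_\Lambda\chi^{O_3}_\Lambda}
{\chi_\Lambda^{\rm reg}},\qquad
K_O=\mathrm{P.E.}\Bigl[\sum_d\frac{\tau^{d+1}\chi_{R_d}}{1-\tau^2}\Bigr].
\end{equation}
Here the adjoint decomposes as $\bigoplus_d(d;R_d)$ under the $\mathfrak{sl}_2$ of
$O$ and its flavour group. Weight $\Delta$ is counted by $\tau^{2\Delta}$.
\item[(II)] The two-point function is nondegenerate, as a consequence of 4d
unitarity \cite{BLLPRvR}.
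\item[(III)] Nilpotent Higgsing of a puncture acts on the chiral algebra as
Drinfeld--Sokolov reduction \cite{BMPR,DE,DEKL}.
\end{enumerate}
Property (III) is the premise of \cite{DE}. As a mathematical statement it is a
case of ``reduction by stages'', which has been proved under additional hypotheses
\cite{GJ}. We do not prove it here.

Let $w_O$ be the dominant Cartan element of the $\mathfrak{sl}_2$ of $O$. The term
$\Lambda$ in \eqref{eq:index} starts at $\tau^{\delta(\Lambda)}$, where
\[
\delta(\Lambda)=(2\rho-w_{O_1}-w_{O_2}-w_{O_3})\cdot\Lambda .
\]
We record $\delta$ by its values on the fundamental weights $\omega_i$. If these
are all positive, the chiral algebra is good.

We will check condition (b) of Theorem~\ref{thm:two} in the following form. Let
$K_{\rm cur}$ be the factor of \eqref{eq:index} that counts the currents of the two
$SU(2)$s and their derivatives. It is the character of the vacuum module, which is
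irreducible because a singular vector would have level $t\,j(j+1)\le0$. So (b)
holds if
\begin{quote}
$(*)$ through order $\tau^6$, every $F$-singlet of integer spins in
$I/K_{\rm cur}$ is a singlet of $SU(2)\times SU(2)$.
\end{quote}

\subsection{The $E_7$ Theory}\label{sec:E7}

The weighted Dynkin diagrams \cite{CDTZ} give the following values of
$w_O\cdot\omega_i$. We use Bourbaki's numbering, in which $\omega_1$, $\omega_6$
and $\omega_7$ are the $133$, $1539$ and $56$.
\[
\begin{array}{l|l||l|l}
2\rho&34,49,66,96,75,52,27 & A_6&12,18,24,36,28,20,10\\
(3A_1)''&2,3,4,6,5,4,3 & D_5&14,18,26,36,28,20,10\\
2A_2&4,6,8,12,10,8,4 & D_6(a_1)&14,19,26,37,29,20,11\\
A_3&6,7,10,14,11,8,4 & D_6&18,25,34,49,39,28,15\\
(A_3+A_1)''&6,7,10,14,11,8,5 & E_6&22,30,42,60,46,32,16\\
(A_5)''&10,13,18,26,21,16,9 & E_7(a_2)&22,31,42,61,47,32,17
\end{array}
\]

\subsubsection{Four parents}

The punctures $A_3$, $D_5$ and $E_6$ each carry an $SU(2)_{12}$. Higgsing it gives
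$(A_3+A_1)''$, $D_6(a_1)$ and $E_7(a_2)$, respectively. Their flavour groups are
$SU(2)_{12}\times Spin(7)$, $SU(2)_{12}\times SU(2)_8$ and $SU(2)_{12}$, and the
branching rules are
\[
\begin{array}{lrl}
A_3:&133=&(1;3,1)+(1;1,21)+(3{+}7;1,1)+(5;1,7)+(4;2,8),\\
&56=&(5;2,1)+(1;2,7)+(4;1,8),\\[2pt]
D_5:&133=&(1;3,1)+(1;1,3)+(3{+}7{+}11{+}15;1,1)+(9;3,1)+(5{+}11;2,2),\\
&56=&(5{+}11;2,1)+(9;1,2)+(1;3,2),\\[2pt]
E_6:&133=&(1;3)+(3{+}11{+}15{+}23;1)+(9{+}17;3),\\
&56=&(9{+}17;2)+(1;4).
\end{array}
\]
Consider the following parents, where $F$ is the manifest flavour group with the
two $SU(2)_{12}$s removed.
\[
\begin{array}{l|l|l}
\text{Parent}&F&\delta\\\hline
(A_3,E_6,(3A_1)'')&Spin(7)\times F_4&4,9,10,16,13,8,4\\
(A_3,D_5,(A_5)'')&Spin(7)\times SU(2)_8\times G_2&4,11,12,20,15,8,4\\
(A_3,A_3,D_6)&Spin(7)^2\times SU(2)_7&4,10,12,19,14,8,4\\
(D_5,D_5,(3A_1)'')&SU(2)_8^2\times F_4&4,10,10,18,14,8,4
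\end{array}
\]
Each Higgsing lowers the entries of $\delta$ by at most 1, so the double reductions
are good. Through $\tau^6$, only $\Lambda=0$, $\omega_1$ and $\omega_7$ contribute,
and the last two start at $\tau^4$. We take them in turn.

\begin{itemize}
\item $\Lambda=\omega_7$. At each of the three punctures above, the product of the
centres of the flavour factors acts as $+1$ on the $133$ and as $-1$ on the $56$.
So the $F$-singlets in this term have half-integer spins, and play no part in
$(*)$. The states of highest $w_O$-weight form a doublet at each of the first two
punctures. They form a single state at the third, whose Dynkin label on
$\alpha_7$ is nonzero. So there is exactly one $F$-singlet $(2,2)$ at weight 2.
It is primary, as there are no doublets of lower weight, and by (II) its two-point
function is nonzero. This is condition (a).

\item $\Lambda=0$. Apart from the currents, the generators of weight $\le3$ that
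are charged under $SU(2)_{12}$ are the $(4;2,8)$ of $A_3$, at weight $5/2$, and
the $(5;2,2)$ of $D_5$, at weight 3. Neither is an $F$-singlet. A product with
another generator has weight at least $7/2$.

\item $\Lambda=\omega_1$. Only the states of the $133$ within 2 of the highest
$w_O$-weight contribute, along with the currents of $F$. By the branching rules,
all of these are $SU(2)_{12}$-singlets.
\end{itemize}
Thus $(*)$ holds. By Theorem~\ref{thm:two}, \emph{each of the four parents has an
automorphism which exchanges its two $SU(2)_{12}$s and fixes the currents of $F$}.

Drinfeld--Sokolov reduction is functorial. So the two ways of Higgsing one
$SU(2)_{12}$ give isomorphic chiral algebras, and they remain isomorphic after any
further nilpotent Higgsing inside $F$.

\subsubsection{The first family}

In the first parent, we also Higgs the $Spin(7)$, which takes $A_3$ to
$(A_3+A_1)'$ and $(A_3+A_1)''$ to $A_3+2A_1$. This gives
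\[
(E_6,\,A_3+2A_1,\,O)\cong(E_7(a_2),\,(A_3+A_1)',\,O)
\]
for $O=(3A_1)''$. We then follow the chain
\[
(3A_1)''\xrightarrow{(F_4)_{24}}4A_1\xrightarrow{Sp(3)_{19}}A_2{+}A_1
\xrightarrow{SU(4)_{18}}A_2{+}2A_1\xrightarrow{SU(2)_{16}}A_2{+}3A_1
\xrightarrow{(G_2)_{28}}2A_2{+}A_1 .
\]
The full flavour algebras along it are tabulated in \cite[\S4.2.2]{DE}. In each of
the first four steps, the factor being Higgsed is the only simple factor of its
type and level. Any isomorphism must preserve it, and so descends. In the last
step, the manifest $G_2$ lies in the unique $Spin(7)_{28}$. All $G_2$ subgroups of
$Spin(7)$ are conjugate, so we can match the two manifest $G_2$s by a flavour
rotation before Higgsing. The isomorphism therefore holds for all six punctures.

The argument does not extend to $A_2+2A_1\to2A_2$, because there are two
$SU(2)_{28}$ factors. That pair is indeed known to be distinct \cite{DE}.

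\subsubsection{The second family}

The second parent gives
\[
(A_3,\,D_6(a_1),\,O)\cong((A_3+A_1)'',\,D_5,\,O)
\]
for $O=(A_5)''$, and the isomorphism matches the $G_2$ currents. Higgsing by the
minimal and next-to-minimal orbits of $G_2$ gives $O=A_5+A_1$ and $O=D_6(a_2)$
\cite{DEKL}. The $SU(2)_9$ of $D_6(a_2)$ is the centralizer in $G_2$ of the second
orbit's $\mathfrak{sl}_2$, so it too is matched. Higgsing it gives $O=E_7(a_5)$.

\subsection{The Sporadic Family}

Now take the parent $V=(2A_2,A_6,D_5)$. The punctures $2A_2$ and $A_6$ have flavour
groups $G_2\times SU(2)_{36}$ and $SU(2)_{36}$, and $D_5$ supplies an $SU(2)_{12}$.
These levels satisfy \eqref{eq:levels}, since $36-4=4(12-4)$. We set
$F=G_2\times SU(2)_8$. Higgsing the $SU(2)_{12}$ gives $W=(2A_2,A_6,D_6(a_1))$, and
\[
\delta_V=(4,7,8,12,9,4,3),\qquad \delta_W=(4,6,8,11,8,4,2).
\]
The branching rules we need are
\[
\begin{array}{lrl}
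2A_2:&133=&(1;14,1)+(1{+}5;1,3)+(3;1,1)+(3;7,3)+(5;7,1),\\
&56=&(5;1,2)+(3;7,2)+(1;1,4),\\[2pt]
A_6:&133=&(3{+}11;1)+(1{+}5{+}9{+}13;3)+(7;5),\\
&56=&(3{+}11;2)+(7;4),\\[2pt]
D_6(a_1):&133=&(1;3)+(3{+}3{+}7{+}7{+}9{+}11{+}11{+}15;1)
+(4{+}6{+}10{+}12;2),\\
&56=&(3{+}9;2)+(4{+}6{+}10{+}12;1).
\end{array}
\]

The term $\Lambda=\omega_7$ of $V$ starts with an $F$-singlet $(2,2,2)$ at weight
$3/2$. It is primary, since $V$ has no states of weight $1/2$. By \eqref{eq:top} it
gives nonzero currents in $W$. The $F$-singlet currents of $W$ form the
$(3,1)+(1,3)+(2,2)$ of $SU(2)_{36}^2$. By (II) they carry a nondegenerate invariant
form, so the bracket on the $(2,2)$ is nonzero and they generate $Spin(5)$. This is
condition (a) of Theorem~\ref{thm:three}.

For (b), five terms of \eqref{eq:index} contribute to $W$ at order $\tau^4$. Their
$F$-singlets are as follows.
\[
\begin{array}{c|l}
\Lambda&\text{Representations of }SU(2)_{36}^2\\\hline
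0&7(1,1)+(3,1)+(1,3)+(3,3)+(5,1)+(1,5)\\
\omega_7&5(2,2)+(4,2)+(2,4)\\
2\omega_7&(3,3)\\
\omega_1&(3,3)\\
\omega_6&2(1,1)
\end{array}
\]
In the first row, the singlets are four current bilinears and four weight-2
generators, less one from $K_{\rm reg}$. In the second, expanding the three
characters and the denominator gives $1+1+2-1=3$ copies of $(2,2)$. The rest of
that row is $(2,2)\otimes\bigl((3,1)+(1,3)\bigr)$, from the currents. The last
three rows involve only the states of highest $w_O$-weight. For
$1539\subset\wedge^2 56$, there is one such state at $2A_2$, one at $A_6$, and two
at $D_6(a_1)$.

Under $Spin(4)\subset Spin(5)$ we have
\begin{gather*}
5=(2,2)+(1,1),\qquad 10=(3,1)+(2,2)+(1,3),\qquad 14=(3,3)+(2,2)+(1,1),\\
35=(5,1)+(4,2)+(3,3)+(2,4)+(1,5).
\end{gather*}
So the table sums to
\[
35+10+2(14)+2(5)+5(1).
\]
The $5$ appears twice, and there is no symmetric traceless tensor of rank $\ge3$.
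Theorem~\ref{thm:three} gives an automorphism of $V$ which exchanges the two
$SU(2)_{36}$s. Hence
\[
(A_6,\,(A_3+A_1)'',\,O)\cong(2A_2,\,E_7(a_4),\,O)
\]
for $O=D_5$. The isomorphism matches the $SU(2)_{12}\times SU(2)_8$ currents of
$D_5$. Higgsing either or both gives $O=D_6(a_1)$, $D_5+A_1$ and $E_7(a_4)$.

\subsection{An Example in the $D_{10}$ Theory}

The criteria are not special to $E_7$. The following example has a rank beyond the
exhaustive part of the census in \cite{DZ}. Take the parent
\[
\bigl([4^4,1^4],\ [5,4^2,3,1^4],\ [10^2]_+\bigr),
\]
where $+$ denotes the very even orbit for which all entries of $w_O$ are positive.
In the orthonormal basis, the three elements $w_O$ are
\[
(3^4,1^4,0^2),\qquad(4,3^2,2^2,1^2,0^3),\qquad(9^2,7^2,5^2,3^2,1^2).
\]
On $\omega_1,\dots,\omega_8$ and the spinor weights
$s_\pm=\frac12(1^9,\pm1)$, we find
\[
\delta=(2,3,4,4,6,7,8,8;\ 4,5).
\]
At each of the first two punctures, the parts $1^4$ give
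$Spin(4)=SU(2)_{12}\times SU(2)'_{12}$. At the first puncture, let the unprimed
factor be the one with root $(0^8,1,1)$. We exchange the unprimed factors, and let
$F$ be the rest of the manifest flavour group.

Higgsing them replaces the first two punctures by $[4^4,2^2]_+$ and
$[5,4^2,3,2^2]$. The double reduction has $\delta=(2,3,4,4,6,7,8,7;\ 2,4)$, so it
is good.

Since $F$ contains the primed factors, $F$-singlets have half-integer spins when
$\Lambda$ is spinorial, and integer spins otherwise. The first spinorial term is
$\Lambda=s_+$, at weight 2. Its states of highest $w_O$-weight are a $(2,1)$ of
$Spin(4)$ at the first puncture, a $(2,1)+(1,2)$ at the second, and a single state
at the third. This gives exactly one $F$-singlet $(2,2)$ of the unprimed factors.
Condition (a) follows as in \S\ref{sec:E7}.

For $(*)$, a non-spinorial $\Lambda$ with $\delta\le6$ is a sum of weights
$\omega_j$ with $j\le5$. Its representation lies in the corresponding product of
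the $\wedge^j20$. A state of nonzero integer spin must carry at least two vector
indices of the same $Spin(4)$. An index supplied by $K_O$ costs at least $\tau^4$,
because all other parts of the partitions are $\ge3$. An index supplied by
$\wedge^j20$ costs at least $\tau^{w_j}$, where $w_j$ is the $j$th entry of $w_O$.

Now $w_5\ge1$ and $\delta(\omega_5)=6$, so $\omega_5$ contributes only singlets.
For $j\le4$ we have $w_j\ge2$, so two indices require $\delta(\Lambda)\le2$. This
leaves $\Lambda=0$ and $\Lambda=\omega_1$. In both cases at least one index has to
come from $K_O$, and the state first appears at $\tau^8$ or later. So $(*)$ holds,
and Theorem~\ref{thm:two} gives the last line of the table below.

\subsection{Results}\label{sec:results}

Given (I)--(III), the two fixtures in each line have isomorphic chiral algebras.
The first three lines are the fourteen pairs conjectured in \cite[\S4.2]{DE}. The
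next three come from the first, third and fourth parents of \S\ref{sec:E7}. In the
last two of these, we have also Higgsed the $Spin(7)$ or $SU(2)_8$ of the second
puncture.

\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|p{4.4cm}|}
\hline
First fixture&Second fixture&$O$\\\hline
$(E_6,\,A_3{+}2A_1,\,O)$&$(E_7(a_2),\,(A_3{+}A_1)',\,O)$&
$(3A_1)''$, $4A_1$, $A_2{+}A_1$, $A_2{+}2A_1$, $A_2{+}3A_1$, $2A_2{+}A_1$\\\hline
$(A_3,\,D_6(a_1),\,O)$&$((A_3{+}A_1)'',\,D_5,\,O)$&
$(A_5)''$, $A_5{+}A_1$, $D_6(a_2)$, $E_7(a_5)$\\\hline
$(A_6,\,(A_3{+}A_1)'',\,O)$&$(2A_2,\,E_7(a_4),\,O)$&
$D_5$, $D_6(a_1)$, $D_5{+}A_1$, $E_7(a_4)$\\\hline
$(E_6,\,(A_3{+}A_1)'',\,O)$&$(E_7(a_2),\,A_3,\,O)$&$(3A_1)''$\\\hline
$((A_3{+}A_1)'',\,(A_3{+}A_1)',\,O)$&$(A_3,\,A_3{+}2A_1,\,O)$&$D_6$\\\hline
$(D_6(a_1),\,D_5{+}A_1,\,O)$&$(D_5,\,E_7(a_4),\,O)$&$(3A_1)''$\\\hline
$([4^4,2^2]_+,\,[5,4^2,3,1^4],\,O)$&$([4^4,1^4],\,[5,4^2,3,2^2],\,O)$&
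$[10^2]_+$\\\hline
\end{tabular}
\end{center}

In each case the Schur indices agree to all orders, with fugacities for the full
flavour symmetry. The same subgroup of the flavour group acts trivially on the
Schur operators of the two theories, which is what \cite{DE} assumed in predicting
the global forms for the first family. The associated varieties are isomorphic as
Poisson varieties, and hence so are the Higgs branches, under the identification of
\cite{BR}.

\end{document}
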